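\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks, linkcolor={blue}, citecolor={red}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\TF}{{\rm TF}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\nsc}{n_{\rm sc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\title[Universal estimates and finite rank for homogeneous slabs]{Universal estimates and finite rank for homogeneous slabs in the reduced Hartree-Fock model}
\author{Claude}
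\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We consider the reduced Hartree-Fock model of Gontier, Lahbabi and Maichine for a homogeneous $2$-d slab. For every nuclear density $\mu$, we show that the mean-field potential differs from the Thomas--Fermi potential $V_\TF$ by at most $C(1+\sqrt{V_\TF})$, where $C$ is universal, and that the square root is optimal. We prove their conjecture that the minimizer has finite rank and an exponentially decaying density. This holds when $\mu=o(|x|^{-4})$, and can fail when $\mu=O(|x|^{-4})$. For compactly supported $\mu$, the rank obeys a Weyl formula whose remainder is bounded independently of the charge. Finally, the dipolar moment is bounded by a universal constant, but it does not vanish in general.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A homogeneous slab is the simplest model of a two-dimensional material. Its nuclear density $\mu\ge0$ depends only on the coordinate $x\in\R$ orthogonal to the material. Gontier, Lahbabi and Maichine~\cite{GLM} showed that the reduced Hartree-Fock (rHF) problem for such a system is equivalent to the minimization of
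\begin{equation}\label{eq:energy}
\mathcal E^{\rm rHF}(G)=\frac12\Tr(-\Delta G)+\pi\Tr(G^2)+\frac12\mathcal D_1(\rho_G-\mu)
\end{equation}
over positive operators $G$ on $L^2(\R)$, where $\mathcal D_1$ is the one-dimensional Hartree energy. They proved that there is a unique minimizer $G_*$ and derived its Euler-Lagrange equation. The rank of $G_*$ is the number of occupied subbands of the slab.

Their work raises three questions about $G_*$ and its density $\rho_*$. First, their simulations show that $\rho_*$ is very close to the Thomas--Fermi (TF) density, and no estimate of the difference is given. Second, they conjecture that $G_*$ has finite rank and that $\rho_*$ decays exponentially if $\mu$ decays fast enough. They prove this when $|x|^3\mu\in L^1$, under the additional assumption $|x|^3\rho_*\in L^1$ on the unknown density. Third, they ask whether the dipolar moment is perfectly screened, as it is in TF theory. The model has since been extended to magnetic fields~\cite{GLM2,GCLM} and to wires~\cite{BLMM}, and encapsulated materials are studied in~\cite{CGP}. To our knowledge, the three questions have remained open.

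\medskip

We answer them here. Write $V_*$ and $V_\TF$ for the Fermi level minus the mean-field potential in the two models. Our first result is the pointwise estimate
\[
|V_*-V_\TF|\le C\big(1+\sqrt{V_\TF}\big),
\]
which holds for all $\mu\in L^1(\R)$ with the same constant $C$. Neither term on the right can be improved. We then prove the finite rank conjecture and identify $|x|^{-4}$ as the critical decay of $\mu$. For a slab of bounded thickness, we obtain
\[
\rank G_*=\frac1\pi\int_\R\sqrt{2V_\TF}+O(1),
\]
uniformly in the nuclear charge. Lastly, we show that perfect screening fails, although the dipolar moment is universally bounded.

\medskip

Bounds which do not depend on the nuclear charges have a long history for atoms and molecules. They go back to~\cite{BL,Sol90} for the Thomas--Fermi--von Weizs\"acker model (see also~\cite{NO}), and to Solovej~\cite{Sol91,Sol03} for the rHF and Hartree-Fock models. Recent preprints treat molecules in the Thomas--Fermi--Dirac--von Weizs\"acker model~\cite{CW,Wu} and in Schr\"odinger theory~\cite{OAI}. The idea of comparing with TF theory down to a universal length scale is Solovej's, but we do not need his multiscale iteration. We prove a universal gradient bound on $V_*$, deduce a local Weyl law with optimal remainder, and conclude with the maximum principle. For semiclassical estimates with non-smooth potentials in other settings, see~\cite{Mik,CL}.

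Several classical tools are used along the way. The Weyl law combines a contour integral of Coulson type~\cite{Cou} with the Riccati equation for the local reflection coefficient, as in WKB theory~\cite{Bre}. In the proof of finite rank, we bound the potential with test functions, in the spirit of~\cite{BBL}, and we use Sonin's monotone function~\cite[Section 7.31]{Sze}. The mechanism there is that a subband lying at depth $E$ below the Fermi level carries a charge of order $E$, whereas the charge at distance larger than $E^{-1/2}$ is only $O(E^{3/2})$.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:apriori} contains the a priori bounds, and Section~\ref{sec:TF} the comparison with TF theory. The rank is studied in Section~\ref{sec:rank} and the dipolar moment in Section~\ref{sec:dipole}.

\section{Main results}\label{sec:main}

Throughout, $0\le\mu\in L^1(\R)$ and $Z:=\int_\R\mu>0$. Electrons are spinless. A constant is called \emph{universal} if it does not depend on $\mu$. We write $t_\pm:=\max\{\pm t,0\}$.

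\subsection{The two models}

In~\eqref{eq:energy}, $\mathcal D_1(f):=4\pi\int_\R|\int_{-\infty}^xf|^2\,\rd x$, and the constraint is $\Tr\,G=Z$. By~\cite[Theorem 2.8]{GLM}, the unique minimizer satisfies
\begin{equation}\label{eq:EL}
G_*=\frac1{2\pi}\Big(-\frac12\Delta-V_*\Big)_-,\qquad V_*''=4\pi(\rho_*-\mu),\qquad V_*'(\pm\infty)=0.
\end{equation}
In the notation of~\cite{GLM}, $V_*=\lambda-\Phi_*$. By~\cite[Theorem 2.2 and its proof]{GLM}, with the spinless TF constant, the TF minimizer $\rho_\TF\in L^1(\R)$ is the unique solution of
\begin{equation}\label{eq:TF}
\rho_\TF=\frac{(2V_\TF)^{3/2}}{6\pi^2},\qquad V_\TF\ge0,\qquad V_\TF''=4\pi(\rho_\TF-\mu),\qquad V_\TF'(\pm\infty)=0.
\end{equation}
Our proofs use only these two systems of equations.

\subsection{Comparison with the Thomas--Fermi model}

\begin{theorem}[Universal TF approximation]\label{th:TF}
There is a universal constant $C$ such that
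\begin{equation}\label{eq:main}
\boxed{\ |V_*(x)-V_\TF(x)|\le C\Big(1+\sqrt{V_\TF(x)}\Big)\quad\text{for all }x\in\R,\ }
\end{equation}
and such that, for every interval $J$ of length at least $1$,
\begin{equation}\label{eq:mainrho}
\int_J|\rho_*-\rho_\TF|\le C\int_J(1+V_\TF).
\end{equation}
\end{theorem}

The proof is in Section~\ref{ssec:proofTF}. Where $V_\TF$ is large, both relative errors are $O(V_\TF^{-1/2})$, however irregular $\mu$ may be. We do not compute a numerical value for $C$.

The constant term in~\eqref{eq:main} cannot be dropped, by Theorem~\ref{th:dipole} below. The square root is optimal too, as we show in Section~\ref{ssec:optimal}.

\begin{proposition}\label{prop:optimal}
There are $c>0$, nuclear densities $\mu_m$ and points $x_m$ for which the corresponding potentials satisfy $V_\TF(x_m)\to\infty$ and $|V_*(x_m)-V_\TF(x_m)|\ge c\sqrt{V_\TF(x_m)}$.
\end{proposition}

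\subsection{Rank of the minimizer and decay of the density}

\begin{theorem}[Finite rank]\label{th:rank}
\leavevmode
\begin{enumerate}
\item Assume that, for both signs,
\begin{equation}\label{eq:tail}
\limsup_{x\to+\infty}\ x^2\int_x^\infty(y-x)\,\mu(\pm y)\,\rd y<\frac1{32\pi}.
\end{equation}
Then $G_*$ has finite rank and $\rho_*$ decays exponentially.
\item If $\mu(x)=K(1+|x|)^{-4}$ with $K$ large enough, then $G_*$ has infinite rank and $|x|^3\rho_*\notin L^1(\R)$.
\end{enumerate}
\end{theorem}

Condition~\eqref{eq:tail} holds if $\limsup_{|x|\to\infty}x^4\mu(x)<3/(16\pi)$. It also holds if $|x|^3\mu\in L^1(\R)$, so the assumption on $\rho_*$ in~\cite[Proposition 2.10]{GLM} can be removed. By (2), the third moment of $\mu$ cannot be replaced by any lower one. We do not determine the best constant in~\eqref{eq:tail}. The proof is given in Section~\ref{ssec:proofrank}.

For compactly supported $\mu$, the result becomes quantitative (see Section~\ref{ssec:count}).

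\begin{theorem}[Number of occupied subbands]\label{th:count}
There is a universal constant $C$ such that, if $\mu$ is supported in $[x_-,x_+]$, then
\begin{equation}\label{eq:count}
\boxed{\ \Big|\rank G_*-\frac1\pi\int_\R\sqrt{2V_\TF}\Big|\le C(1+x_+-x_-),\ }
\end{equation}
and, for all $d>0$,
\begin{equation}\label{eq:box}
\int_{\R\setminus[x_--d,\,x_++d]}\rho_*\le C\big(d^{-5}+d^{-3}\big).
\end{equation}
\end{theorem}

The charge $Z$ does not appear in these bounds. In particular, \eqref{eq:box} controls the charge lying outside a simulation box for all slabs at once.

\subsection{Dipolar moments}

If $|x|\mu\in L^1(\R)$, then $|x|\rho_*\in L^1(\R)$ and $V_*$ has limits at $\pm\infty$ (see~\cite[Proposition 2.9]{GLM}, or Section~\ref{ssec:half}). The numbers $W_\pm:=-V_*(\pm\infty)$ are the \emph{work functions} of the two faces of the slab. An integration by parts gives the dipolar moment
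\[
W_+-W_-=4\pi\int_\R x\,(\rho_*-\mu)(x)\,\rd x .
\]

\begin{theorem}[Imperfect screening]\label{th:dipole}
\leavevmode
\begin{enumerate}
\item There is a universal constant $C$ such that $0\le W_\pm\le C$, and hence $|W_+-W_-|\le C$, whenever $|x|\mu\in L^1(\R)$.
\item There is an explicit smooth and exponentially decaying $\mu$ for which $W_+=0<W_-$.
\item There are compactly supported $\mu$ for which $W_+\ne W_-$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:dipole}. In (2), the Fermi level is the bottom of the essential spectrum of the mean-field operator. So Theorem~\ref{th:rank} is not the consequence of a spectral gap.

\section{A priori estimates}\label{sec:apriori}

\subsection{Notation}

The letters $c,C$ denote positive universal constants. We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$. We set
\[
q:=2V_*,\quad p:=2V_\TF,\quad n:=4\pi\rho_*,\quad \nu:=8\pi\mu,\quad L:=-\partial_x^2-q,\quad \nsc(t):=\frac2{3\pi}t_+^{3/2}.
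\]
Let $-E_j$ be the negative eigenvalues of $L$, with real orthonormal eigenfunctions $\phi_j$. Then $L_-=4\pi G_*$, and
\begin{equation}\label{eq:system}
q''=2n-\nu,\qquad q'(\pm\infty)=0,\qquad n=\sum_jE_j\phi_j^2\in L^1(\R),
\end{equation}
while $p''=2\nsc(p)-\nu$. We also write $n_1:=n$ and $n_0:=\sum_j\phi_j^2$, so that $\rank G_*=\int_\R n_0$.

The function $q$ is $C^1$, with $|q'|\le8\pi Z$. Since $L+L_-\ge0$, every normalized real function $u\in H^1_0(J)$ on a bounded interval $J$ satisfies
\begin{equation}\label{eq:test}
\int q u^2\le\int|u'|^2+\sum_jE_j\langle\phi_j,u\rangle^2\le\int|u'|^2+\int_Jn .
\end{equation}
Taking $|J|=1$, we get
\begin{equation}\label{eq:crude}
\sup q\lesssim1+Z .
\end{equation}
Hence the $\phi_j$ are bounded in $H^1(\R)$, and the series defining $n$ converges uniformly. So $n$ is continuous and vanishes at infinity. The function $p$ also vanishes at infinity, since it is Lipschitz and $p^{3/2}\in L^1(\R)$.

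\subsection{A local bound on the density}

We use two Lieb-Thirring inequalities for operators $\Gamma\ge0$ on $L^2(\R)$, namely
\[
\int\rho_\Gamma^3\lesssim\Tr(-\Delta\Gamma)\quad\text{if }\Gamma\le1,
\qquad\text{and}\qquad
\int\rho_\Gamma^{5/3}\lesssim\Tr(-\Delta\Gamma)+\Tr(\Gamma^2).
\]
See~\cite{LT} for the first one and~\cite[Appendix A]{GLM} for the second. For an interval $J$, we denote by $J_r$ its $r$-neighbourhood.

\begin{lemma}\label{lem:local}
For $\theta\in\{0,1\}$, any interval $J$ and any $r,Q>0$,
\[
Q\int_Jn_\theta\lesssim\int_{J_r}(q+Q)_+^{\theta+3/2}+r^{-2-2\theta}.
\]
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that $J$ is bounded and replace $n_\theta$ by a finite partial sum $m=\rho_B$, where $B:=\sum_{j\le N}E_j^\theta|\phi_j\rangle\langle\phi_j|$. Let $s:=3$ if $\theta=0$ and $s:=5/3$ if $\theta=1$. The conjugate exponent is $s'=\theta+3/2$.

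For $0\le t<t'\le r$, let $\chi$ equal $1$ on $J_t$, vanish outside $J_{t'}$, and be linear in between. The eigenvalue equation gives
\[
\int|(\chi\phi_j)'|^2+E_j\int\chi^2\phi_j^2=\int(q\chi^2+|\chi'|^2)\phi_j^2 .
\]
We multiply by $E_j^\theta$, sum over $j\le N$, and apply the Lieb-Thirring inequalities to $\Gamma=\chi B\chi$. This is allowed because $\Gamma\le1$ if $\theta=0$, and $\Tr(\Gamma^2)\le\Tr(\chi B^2\chi)$ if $\theta=1$. With $F(t):=c\int_{J_t}m^s+Q\int_{J_t}m$, we obtain
\begin{align*}
F(t)&\le\int_{J_{t'}}(q+Q)_+\,m+(t'-t)^{-2}\int_{J_{t'}\setminus J_t}m\\
&\le\frac1{32}F(t')+C\int_{J_r}(q+Q)_+^{s'}+C(t'-t)^{-2-2\theta},
\end{align*}
by Young's inequality. Since $F$ is bounded on $[0,r]$, iterating along $t_i=r(1-2^{-i})$ gives the claimed bound on $F(0)$.
\end{proof}

\subsection{Universal bounds on the potential}

The natural length scale of the problem is
\[
\ell(x):=(1+q_+(x))^{-1/4}\le1 .
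\]

\begin{lemma}\label{lem:gradient}
We have $|q'|\lesssim\ell^{-5}$ on $\R$.
\end{lemma}

\begin{proof}
Let $A\ge1$, to be fixed below, and $K:=\sup(|q'|-Aq_+^{5/4})<\infty$. We may assume $K>0$. Choose $x_0$ such that $S:=|q'(x_0)|\ge K/2+Aq_+(x_0)^{5/4}$. After a reflection, $q'(x_0)=-S$. Set
\[
Q:=(S/A)^{4/5},\qquad r:=Q/(5S).
\]
Then $q(x_0)\le Q$, and $|q'|\le2S+A(2Q)^{5/4}\le5S$ wherever $q\le2Q$. Therefore $q\le2Q$ within distance $r$ of any point where $q\le Q$.

Let $x_1>x_0$ be the first point where $q'=-S/2$, and let $J:=[x_0,x_1]$. On $J$, we have $q(x)\le Q-S(x-x_0)/2$. So $(q+Q)_+\le3Q$ on $J_r$, and this function vanishes on $J_r$ outside a set of measure $O(Q/S)$. Since $q''\le2n$, Lemma~\ref{lem:local} gives
\[
\frac S2\le2\int_Jn\le C\Big(\frac{Q^{5/2}}S+\frac{S^4}{Q^5}\Big)=C\Big(\frac S{A^2}+A^4\Big).
\]
We fix $A$ such that $C/A^2\le1/4$, and conclude that $K\le2S\lesssim1$.
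\end{proof}

It follows that $\ell$ is Lipschitz with a universal constant. We fix a universal $c_0\in(0,1/4]$ such that, with $I_m(x):=[x-mc_0\ell(x),\,x+mc_0\ell(x)]$,
\[
\frac12\le\frac{1+q_+(y)}{1+q_+(x)}\le2\qquad\text{for }y\in I_3(x).
\]
Lemma~\ref{lem:local}, with $Q=\ell(x)^{-4}$ and $r=c_0\ell(x)$, gives the first of the two bounds
\begin{equation}\label{eq:localmass}
\int_{I_2(x)}n\lesssim\ell(x)^{-5},\qquad\int_{I_2(x)}|q''|\lesssim\ell(x)^{-5}.
\end{equation}
The second one follows from $|q''|\le2n+\nu=4n-q''$ and Lemma~\ref{lem:gradient}.

We also fix points $(\xi_i)_{i\in\Z}$ such that $\int_{\xi_i}^{\xi_{i+1}}\ell^{-1}=c_0/2$. They satisfy $[\xi_{i-1},\xi_{i+1}]\subset I_1(\xi_i)$ and $\xi_{i+1}-\xi_i\simeq\ell(\xi_i)$. An interval of length at least $1$ contains one of the cells $[\xi_i,\xi_{i+1}]$, and $\ell$ has comparable values on adjacent cells. We use these cells to sum local estimates.

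\begin{lemma}\label{lem:lower}
We have $q\ge-C$ on $\R$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a connected component of $\{q<-1\}$. It is not the whole line, since $L$ has negative spectrum. Let $d(y)$ be the distance from $y$ to $\partial\Omega$. We have $\int_{\Omega\cap\{d\le1\}}n\lesssim1$ by~\eqref{eq:localmass}, and $\int_{\Omega\cap\{d\ge r\}}n\lesssim r^{-4}$ by Lemma~\ref{lem:local} with $Q=1$. Hence $\int_\Omega d(y)n(y)\,\rd y\lesssim1$.

The function $q+1$ vanishes on $\partial\Omega$, and its derivative vanishes at infinity. The Green's function of $-\partial_x^2$ on $\Omega$ for these boundary conditions takes its values at $(x,y)$ in $[0,d(y)]$. As $-q''\ge-2n$, we get $q+1\ge-2\int_\Omega d(y)n(y)\,\rd y\ge-C$ on $\Omega$.
\end{proof}

In particular, $q$ is bounded.

\section{Comparison with the Thomas--Fermi model}\label{sec:TF}

\subsection{The diagonal Green's function}

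Let $g(x,z):=(L-z)^{-1}(x,x)$. Let $g_0(x,z)$ be the same quantity for the operator $L_0:=-\partial_y^2-q(x)$, whose potential is frozen at $x$.

\begin{lemma}\label{lem:contour}
For all $x\in\R$ and $t_0>0$,
\[
\Big|n(x)-\nsc(q(x))+\frac1\pi\lim_{T\to\infty}\int_{t_0}^Tt\,\Imag(g-g_0)(x,\ri t)\,\rd t\Big|\le t_0^2\,\big(|g|+|g_0|\big)(x,\ri t_0).
\]
\end{lemma}

\begin{proof}
We have $g(x,z)=\int(E-z)^{-1}\rd\sigma_x(E)$ and $n(x)=\int E_-\,\rd\sigma_x(E)$, where the spectral measure $\sigma_x\ge0$ integrates $(1+|E|)^{-1}$. The same holds for $g_0$ and $\nsc(q(x))$. For large $T$, the theorems of Cauchy and Fubini give
\[
n(x)-\nsc(q(x))=\frac1{2\pi\ri}\oint z\,(g-g_0)(x,z)\,\rd z,
\]
along the boundary of the half-disc $\{|z|\le T,\ \Real z\le0\}$. The imaginary axis contributes $-\frac1\pi\int_0^Tt\,\Imag(g-g_0)(x,\ri t)\,\rd t$.

On the arc, set $\delta(y):=q(y)-q(x)$ and $e(y):=\re^{-\kappa|y-x|}/(2\kappa)$, where $\kappa^2=-z-q(x)$ and $\Real\kappa\simeq\sqrt T$. The resolvent formula reads
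\[
g-g_0=\int e^2\delta+\int e\delta\,(L-z)^{-1}(e\delta).
\]
The first term is $o(T^{-2})$, because $q$ is $C^1$ and Lipschitz and the linear part of $\delta$ integrates to zero. The second is $O(T^{-1}\|e\delta\|_2^2)=O(T^{-7/2})$. So the contribution of the arc vanishes as $T\to\infty$.

Finally, $t\,\Imag g(x,\ri t)=\int t^2(E^2+t^2)^{-1}\rd\sigma_x(E)$ is nonnegative and nondecreasing in $t$, and likewise for $g_0$. This bounds the integral over $[0,t_0]$.
\end{proof}

We now take $z=\ri t$ with $t>0$, and work on an interval where $q>0$. Let $k:=\sqrt{q+\ri t}$, with $0<\arg k<\pi/4$, so that $g_0=\ri/(2k)$. Let $\psi_\pm$ be the solutions of $\psi''=-k^2\psi$ which are square integrable at $\pm\infty$, and let $m_\pm:=\mp\ri\psi_\pm'/\psi_\pm$. Then $g=\ri/(m_++m_-)$, see~\cite[Chapter 9]{Tes}. The identity $(\Imag(\psi'\overline\psi))'=-t|\psi|^2$ shows that $\Real m_\pm>0$. Therefore the reflection coefficients
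\[
r_\pm:=\frac{k-m_\pm}{k+m_\pm}
\]
satisfy $|r_\pm|\le1+2|k|/\Real k\le4$, whatever the potential is outside the interval. From $m_\pm'=\mp\ri(m_\pm^2-k^2)$, we find
\begin{equation}\label{eq:riccati}
r_\pm'\pm2\ri kr_\pm-\frac{k'}{2k}(1-r_\pm^2)=0,
\qquad
g-g_0=\frac{\ri}{2k}\,\frac{r_++r_-+2r_+r_-}{1-r_+r_-}.
\end{equation}

Suppose that $q\simeq h^{-4}$ on the interval, for some number $h>0$, and set
\[
\varkappa:=(h^{-4}+t)^{1/2},\qquad\eta:=t/\varkappa .
\]
Then $|k|\simeq\varkappa$ and $\Imag k\simeq\eta$, and $\eta$ is increasing in $t$. Splitting the first integral at $t=h^{-4}$, we see that
\begin{equation}\label{eq:integrals}
\int_0^\infty\eta\,\re^{-c\eta d}\,\rd t\lesssim h^{-2}d^{-2}+d^{-3},
\qquad
\int_0^\infty\varkappa^{-3}\rd t\simeq h^2,
\qquad
\int_0^\infty\varkappa^{-5}\rd t\simeq h^6 .
\end{equation}

\begin{lemma}\label{lem:riccati}
Let $I$ be a bounded interval and $d>0$. Assume that $q\simeq h^{-4}$ on its $d$-neighbourhood $I'$, and that $\int_{I'}|q'|\lesssim h^{-4}$. Let $R_\pm$ be absolutely continuous on $I'$ for each $t$, with $|R_\pm|\le1$, and set
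\[
\eps_\pm:=R_\pm'\pm2\ri kR_\pm-\frac{k'}{2k}(1-R_\pm^2),\qquad s_\pm:=r_\pm-R_\pm .
\]
Then
\begin{gather}
|s_\pm(x)|\lesssim\re^{-c\eta d}+\int_{I'}\re^{-c\eta|x-y|}|\eps_\pm(y)|\,\rd y\qquad\text{for }x\in I,\label{eq:spoint}\\
\int_I\int_0^\infty\frac t\varkappa|s_\pm|\,\rd t\,\rd x\lesssim|I|\,(h^{-2}d^{-2}+d^{-3})+\int_0^\infty\|\eps_\pm\|_{L^1(I')}\,\rd t.\label{eq:sint}
\end{gather}
\end{lemma}

\begin{proof}
We have $s_+'=\beta s_+-\eps_+$, where $\beta:=-2\ri k-\frac{k'}{2k}(r_++R_+)$. Here $\Real\beta\ge c\eta-\frac52|k'/k|$ and $\int_{I'}|k'/k|\lesssim1$. Duhamel's formula from $x+d$ to $x$, together with $|s_+(x+d)|\le5$, gives~\eqref{eq:spoint}. For $s_-$, we start from $x-d$. To get~\eqref{eq:sint}, we multiply by $\eta$, integrate, and use~\eqref{eq:integrals}.
\end{proof}

\subsection{A local Weyl law}

\begin{proposition}\label{prop:weyl}
For all $x_0\in\R$, we have $\displaystyle\int_{I_1(x_0)}|n-\nsc(q)|\lesssim\ell(x_0)^{-3}$.
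\end{proposition}

\begin{proof}
Let $h:=\ell(x_0)$. By~\eqref{eq:localmass}, we may assume that $h$ is smaller than any given universal constant. Then $q\simeq h^{-4}$ on $I_2(x_0)$. We apply Lemma~\ref{lem:riccati} with $I=I_1(x_0)$, $d=c_0h$ and
\begin{equation}\label{eq:r1}
R_\pm=\pm r_1,\qquad r_1:=\frac{k'}{4\ri k^2}=\frac{q'}{8\ri k^3}.
\end{equation}
By Lemma~\ref{lem:gradient}, $|r_1|\lesssim h^{-5}\varkappa^{-3}\le h$. The residuals are $\eps_\pm=\pm r_1'+\frac{k'}{2k}r_1^2$, so that $|\eps_\pm|\lesssim\varkappa^{-3}(|q''|+h^{-6})$. By~\eqref{eq:localmass},
\[
\|\eps_\pm\|_{L^1(I')}\lesssim h^{-5}\varkappa^{-3}\le h .
\]

Let $t_0:=Mh^{-3}$. If $Mh\le1$, then $\eta h\ge M/\sqrt2$ for $t\ge t_0$. We fix $M$ large, and then take $h$ small, so that~\eqref{eq:spoint} implies $|r_\pm|\le1/2$ on $I$ for $t\ge t_0$. Since $r_++r_-=s_++s_-$, Equation~\eqref{eq:riccati} yields
\[
|g-g_0|\lesssim\varkappa^{-1}\big(|s_+|+|s_-|+h^{-10}\varkappa^{-6}\big)\qquad\text{for }t\ge t_0 .
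\]
In particular, $t_0^2(|g|+|g_0|)(x,\ri t_0)\lesssim t_0^2h^2\lesssim h^{-4}$. We insert these bounds in Lemma~\ref{lem:contour} and integrate over $I$. By~\eqref{eq:sint} and~\eqref{eq:integrals},
\[
\int_I|n-\nsc(q)|\lesssim h^{-3}+h^{-5}\int_0^\infty\varkappa^{-3}\rd t+h^{-9}\int_0^\infty\varkappa^{-5}\rd t\lesssim h^{-3}.\qedhere
\]
\end{proof}

\subsection{The maximum principle: Proof of Theorem~\ref{th:TF}}\label{ssec:proofTF}

Set $D:=q-p$, $a:=4/(3\pi)$ and $f:=2(n-\nsc(q))$. The nuclear density cancels in the equation for $D$, which is
\[
D''=a\big(q_+^{3/2}-p^{3/2}\big)+f .
\]
We only have an $L^1$ bound on $f$, so we first subtract a corrector. Let $(\chi_i)$ be a smooth partition of unity, with $\chi_i$ supported in $[\xi_{i-1},\xi_{i+1}]$ and $|\chi_i^{(m)}|\lesssim\ell(\xi_i)^{-m}$ for $m\le2$. Let $F_i$ solve $F_i''=f$ with $F_i(\xi_i)=F_i'(\xi_i)=0$. By Proposition~\ref{prop:weyl}, $|F_i'|\lesssim\ell^{-3}$ and $|F_i|\lesssim\ell^{-2}$ on the support of $\chi_i$. Thus $F:=\sum_i\chi_iF_i$ satisfies
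\[
|F|\lesssim(1+q_+)^{1/2},\qquad|F''-f|\lesssim1+q_+ .
\]

Let $w:=D-F$, which is bounded. We compare it with $\varphi:=\sqrt{1+p}$. The TF equation gives $\varphi''\le p''/(2\varphi)\le ap/2$. Since $(1+q_+)^{1/2}\le\varphi+|D|^{1/2}$, we have
\begin{equation}\label{eq:F}
|F|\le C\varphi+|D|/10 .
\end{equation}
Fix a sign and a large constant $B$, and consider the open set $\Omega:=\{\pm w>B\varphi\}$. On $\Omega$, \eqref{eq:F} shows that $\pm D=|D|\ge\frac45B\varphi$. Let $u:=\max\{q,p\}$. By Lemma~\ref{lem:lower}, we have on $\Omega$
\[
u\ge|q_+-p|\ge|D|-C\ge1,\qquad\pm\big(q_+^{3/2}-p^{3/2}\big)\ge u^{1/2}(|D|-C).
\]
Moreover $Bp\le\frac54u^{1/2}|D|$, and $u^{1/2}\le\varphi+|D|^{1/2}\lesssim B^{-1/2}|D|$. Therefore, almost everywhere on $\Omega$,
\[
(\pm w-B\varphi)''\ge au^{1/2}(|D|-C)-Cu-\frac a2Bp\ge au^{1/2}|D|\Big(\frac38-CB^{-1/2}\Big)\ge1,
\]
if $B$ is a large enough universal constant. A bounded component of $\Omega$ is then impossible by convexity. An unbounded one is impossible because $\pm w-B\varphi$ is bounded. So $|w|\le B\varphi$, and~\eqref{eq:F} gives $|q-p|\lesssim\varphi$. This is~\eqref{eq:main}.

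As a consequence, $1+p\simeq\ell^{-4}$ and $|\nsc(q)-\nsc(p)|\lesssim\ell^{-4}$. With Proposition~\ref{prop:weyl}, this gives
\begin{equation}\label{eq:localrho}
\int_{I_1(x)}|n-\nsc(p)|\lesssim\ell(x)^{-3}.
\end{equation}
Summing over the cells which meet $J$, we obtain~\eqref{eq:mainrho}. \qed

\subsection{Optimality of the square root: Proof of Proposition~\ref{prop:optimal}}\label{ssec:optimal}

We prescribe the TF potential, and compute the next term in the Weyl law. Fix $v$ such that $v-1\in C_0^\infty((-1,1))\setminus\{0\}$, $1/2\le v\le2$ and $v''\le2\nsc(v)$. Fix a smooth function $\zeta>0$, equal to $1$ on $[-3,3]$ and to $x^{-4}$ for $|x|\ge4$. For large $\Lambda$, set
\[
p(x):=\Lambda^4v(\Lambda x)\zeta(x),\qquad\nu:=2\nsc(p)-p''.
\]
Then $0\le\nu\in L^1(\R)$, and $p/2$ is the TF potential of $\mu=\nu/(8\pi)$. Let $I:=[-1/\Lambda,1/\Lambda]$. It is enough to prove that $\sup_I|q-p|\gtrsim\Lambda^2$.

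On $[-2,2]$, we have $q\simeq\Lambda^4$ and $|q-p|\lesssim\Lambda^2$. By~\eqref{eq:localrho}, $|q''-p''|$ has integral $O(\Lambda^3)$ on each subinterval of length $1/\Lambda$. Hence
\[
\sup_{[-2,2]}|q'-p'|\lesssim\Lambda^3,\qquad\int_{-2}^2|q''-p''|\lesssim\Lambda^4,\qquad\int_{-2}^2|q'|\lesssim\Lambda^4 .
\]
So Lemma~\ref{lem:riccati} applies with $h=1/\Lambda$ and $d=1$. Let $\tilde k$ and $\tilde r_1$ be defined like $k$ and $r_1$ in~\eqref{eq:r1}, with $p$ in place of $q$. This time, we choose
\[
R_\pm=\pm r_1+r_2,\quad r_2:=\frac{\ri\,\tilde r_1'}{2\tilde k},
\qquad\text{so that}\qquad
\eps_\pm=\pm\Big(r_1'-\frac k{\tilde k}\tilde r_1'\Big)+r_2'+\frac{k'}{2k}R_\pm^2 .
\]
On $[-2,2]$, the functions $\tilde r_1$ and $r_2$ vanish outside $I$, and
\[
|r_1|+|\tilde r_1|\lesssim\Lambda^5\varkappa^{-3},\qquad|r_2|+\Lambda^{-1}|r_2'|\lesssim\Lambda^6\varkappa^{-4},\qquad|k/\tilde k-1|\lesssim\Lambda^{-2}.
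\]
Using $r_1'=q''/(8\ri k^3)-3(q')^2/(16\ri k^5)$ and $\varkappa\ge\Lambda^2$, we deduce that $\int_{-2}^2|\eps_\pm|\lesssim\Lambda^4\varkappa^{-3}$.

Let $t_0:=M\Lambda^2$ with $M$ large and fixed. For $x\in I$ and $t\ge t_0$, \eqref{eq:spoint} gives $|r_\pm|\le1/2$. Expanding~\eqref{eq:riccati}, we find
\[
g-g_0=g_2+O\big(\varkappa^{-1}(|s_+|+|s_-|)+\Lambda^4\varkappa^{-5}\big),
\qquad
g_2:=\frac{\ri}{\tilde k}(r_2-\tilde r_1^2)=\frac{\ri p''}{16\tilde k^5}-\frac{5\ri(p')^2}{64\tilde k^7}.
\]
We have $\int_0^{t_0}t|g_2|\,\rd t\lesssim1$ and $t_0^2(|g|+|g_0|)(x,\ri t_0)\lesssim\Lambda^2$. Lemma~\ref{lem:contour}, \eqref{eq:integrals} and~\eqref{eq:sint} then show that
\[
\int_I|n-\nsc(q)-n^{(2)}|\lesssim\Lambda^2,
\qquad
n^{(2)}:=-\frac1\pi\int_0^\infty t\,\Imag g_2\,\rd t=\frac{p''}{12\pi p^{1/2}}-\frac{(p')^2}{48\pi p^{3/2}}.
\]
Here we used $\int_0^\infty t(p+\ri t)^{-s}\rd t=-p^{2-s}/((s-1)(s-2))$ for $s>2$. The term $n^{(2)}$ is the usual gradient correction~\cite{Kir}. An integration by parts gives $\int_In^{(2)}=c_v\Lambda^3$, with $c_v:=\frac1{48\pi}\int(v')^2v^{-3/2}>0$.

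Take $\chi\in C_0^\infty((-1,1))$ equal to $1$ on the support of $v-1$. Then
\[
\int\chi(\Lambda x)\Big[(q-p)''-2\big(\nsc(q)-\nsc(p)\big)\Big]\rd x=2\int\chi(\Lambda x)\big(n-\nsc(q)\big)\,\rd x=2c_v\Lambda^3+O(\Lambda^2).
\]
After two integrations by parts, the left side is $O(\Lambda\sup_I|q-p|)$. This proves the claim. \qed

\section{Rank of the minimizer}\label{sec:rank}

\subsection{Estimates on a half-line}\label{ssec:half}

We assume that $|x|\mu\in L^1(\R)$, and work near $+\infty$. The other side is treated by reflection. Set
\[
U(x):=\int_x^\infty(y-x)\nu(y)\,\rd y,\qquad P(x):=2\int_x^\infty(y-x)n(y)\,\rd y .
\]
The function $q+U$ is bounded on $[0,\infty)$, and $(q+U)''=2n$. Hence $P$ is finite, convex and nonincreasing, and
\begin{equation}\label{eq:PU}
q=P-U-\omega,\qquad\text{with}\quad 0\le\omega=2W_+\lesssim1 .
\end{equation}
The upper bound on $\omega$ is Lemma~\ref{lem:lower}. The lower bound holds because $\omega\in\sigma_{\rm ess}(L)$ and $L_-$ is compact.

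\begin{lemma}\label{lem:forbidden}
Let $y>0$ and $\gamma>2$. If $-2q(x)\ge\gamma(\gamma+1)x^{-2}$ for all $x\ge y$, then $x|P'(x)|\ge(\gamma-2)P(x)$ for all $x\ge y$, and $P(y/2)\ge\frac\gamma2P(y)$.
\end{lemma}

\begin{proof}
Since $(\phi_j^2)''\ge-2q\phi_j^2$, we have $n''\ge\gamma(\gamma+1)x^{-2}n$ on $(y,\infty)$, in the sense of distributions. Comparison with the solution $x^{-\gamma}$ gives $n(sx)\le s^{-\gamma}n(x)$ for $s\ge1$ and $x\ge y$. Therefore $|P'(sx)|\le s^{1-\gamma}|P'(x)|$, and
\[
P(x)=x\int_1^\infty|P'(sx)|\,\rd s\le\frac{x|P'(x)|}{\gamma-2}.
\]
The last claim follows by convexity.
\end{proof}

\begin{lemma}\label{lem:P}
Let $R\ge1$ and $b\ge0$ be such that $U\le bx^{-2}$ on $[R,\infty)$. Then
\[
P(x)\lesssim\Theta\,x^{-2}\quad\text{for }x\ge R,\qquad\text{where}\quad\Theta:=b+R^2(1+q_+(R)).
\]
\end{lemma}

\begin{proof}
Let $Y:=(P-\omega)_+$, which is nonincreasing. Let $x\ge4R$ be such that $Y(x)>0$. On $[x/2,x]$, we have $q\ge Y(x)-4bx^{-2}$. Applying~\eqref{eq:test} to the Dirichlet ground state of this interval, and using the convexity of $P$, we get
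\[
Y(x)\le\frac{4\pi^2+4b}{x^2}+\frac12|P'(x/2)|\le\frac{4\pi^2+4b}{x^2}+\frac2x\,Y(x/4).
\]
So $M(x):=x^2Y(x)$ satisfies $M(x)\le C\Theta+\frac12M(x/4)$ for $x\ge64R$. On $[R,64R]$, we have $M\lesssim R^2Y(R)\le\Theta$. By induction,
\begin{equation}\label{eq:Y}
P(x)\le\omega+C\Theta x^{-2}\qquad\text{for }x\ge R .
\end{equation}

It remains to treat the case $\omega>0$. Let $y$ be the smallest point of $[2R,\infty)$ such that $P(y)\le\omega/2$ and $\omega y^2\ge110$. For $x\ge y$, we have $-2q\ge\omega\ge110x^{-2}$. By Lemma~\ref{lem:forbidden} with $\gamma=10$, the function $x^2P$ is nonincreasing on $[y,\infty)$. In view of~\eqref{eq:Y}, it suffices to show that $\omega y^2\lesssim\Theta$. This is clear if $y=2R$ or if $\omega y^2=110$. Otherwise $P(y)=\omega/2$, and it follows from $\frac52\omega\le P(y/2)\le\omega+C\Theta y^{-2}$.
\end{proof}

The next lemma is the key to finite rank. It bounds the number of eigenfunctions which live far from the slab.

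\begin{lemma}\label{lem:outside}
Assume that $U\le bx^{-2}$ and $P\le\Theta x^{-2}$ on $[R,\infty)$, with $R\ge1$ and $0\le b<1/4$. Then $\int_{2R}^\infty n_0$ is bounded by a constant which depends only on $b$ and $\Theta$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $b$ and $\Theta$. Let $\beta:=\frac12(b+\frac14)$, and define $y_j>0$ by $(\omega+E_j)y_j^2=\beta-b$. We claim that
\begin{equation}\label{eq:spread}
\int_{2R}^\infty\phi_j^2\lesssim\int_{\max\{2R,\,y_j\}}^\infty\phi_j^2 .
\end{equation}
We may assume $y_j>2R$. Set $\tilde q:=P+\beta x^{-2}$, which is positive and decreasing. On $[R,y_j]$, we have
\[
\phi_j''+\tilde q\,\phi_j=e\,\phi_j,\qquad0\le e:=U+\omega+E_j+\beta x^{-2}\le2\beta x^{-2}.
\]
Sonin's function $S:=\phi_j^2+(\phi_j')^2/\tilde q$ therefore satisfies
\[
S'=\frac{2e\,\phi_j\phi_j'}{\tilde q}-\frac{\tilde q'(\phi_j')^2}{\tilde q^2}\ge-\frac{e}{\sqrt{\tilde q}}\,S\ge-\frac{2\sqrt\beta}x\,S .
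\]
So $x^{2\sqrt\beta}S$ is nondecreasing on $[R,y_j]$. Since $2\sqrt\beta<1$, we obtain
\[
\int_{2R}^{y_j}\phi_j^2\lesssim y_jS(y_j)\lesssim y_j\phi_j(y_j)^2+y_j^3\phi_j'(y_j)^2\lesssim\int_{y_j}^{2y_j}\phi_j^2 .
\]
The last step uses $|\phi_j''|\lesssim y_j^{-2}|\phi_j|$ on $[y_j,2y_j]$. This proves~\eqref{eq:spread}.

Let $\delta:=(\beta-b)/2$. If $x\ge y_j$, then $E_jx^2\ge\delta$ or $\omega x^2\ge\delta$. Summing~\eqref{eq:spread} over $j$ thus gives
\[
\int_{2R}^\infty n_0\lesssim\int_{2R}^\infty x^2n+\int_X^\infty n_0,\qquad X:=\max\big\{2R,\sqrt{\delta/\omega}\big\},
\]
where the last term is absent if $\omega=0$. The first term is bounded, because $\int_x^\infty n\le P(x/2)/x\le4\Theta x^{-3}$ for $x\ge2R$. For the second one, we use Lemma~\ref{lem:local} with $\theta=0$, $Q=\omega$, $J=[X,\infty)$ and $r=X/2$. Since $q+\omega\le\Theta x^{-2}$ on $J_r$, it gives $\omega\int_X^\infty n_0\lesssim X^{-2}\le\omega/\delta$.
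\end{proof}

\subsection{The critical decay: Proof of Theorem~\ref{th:rank}}\label{ssec:proofrank}

Assumption~\eqref{eq:tail} says that $U\le bx^{-2}$ for large $x$, with $b<1/4$, and similarly on the left. By Lemmas~\ref{lem:P} and~\ref{lem:outside}, $n_0$ is integrable near $\pm\infty$. It is locally integrable by Lemma~\ref{lem:local}. So $\rank G_*=\int n_0<\infty$.

The limits of $q$ at $\pm\infty$ are nonpositive, so $(\phi_j^2)''\ge E_j\phi_j^2$ for large $|x|$. Each $\phi_j$ decays exponentially by the maximum principle. Hence so does $\rho_*$ when the rank is finite. This proves (1).

\medskip

For (2), we translate the slab and take $\nu(x)=6b\,(1+|x-1|)^{-4}$ with $b$ large. Then $U=bx^{-2}$ on $[1,\infty)$, and $|P'|\le2\int n=4b$. By~\eqref{eq:crude} and Lemma~\ref{lem:P},
\begin{equation}\label{eq:Pb}
P(x)\lesssim b\,x^{-2}\qquad\text{for }x\ge1 .
\end{equation}
Suppose that $|x|^3\rho_*\in L^1(\R)$. Then $P=o(x^{-2})$, so $q<-U/2$ for large $x$. On the other hand, $q$ is positive somewhere, and by symmetry it is so somewhere in $[1,\infty)$. Let $y>1$ be the largest point where $q=-U/2$. Then $P(y)\ge\frac b2y^{-2}$, and Lemma~\ref{lem:forbidden} applies with $\gamma(\gamma+1)=b$.

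If $y\ge2$, we get $P(y/2)\ge\frac{\gamma b}4y^{-2}$, which contradicts~\eqref{eq:Pb} for large $b$. If $y\le2$, we get $4b\ge|P'(y)|\ge(\gamma-2)b/16$, which is also false for large $b$. Thus $|x|^3\rho_*\notin L^1(\R)$. Since finite rank would imply exponential decay, the rank is infinite. \qed

\subsection{Counting the subbands: Proof of Theorem~\ref{th:count}}\label{ssec:count}

We may assume $x_+=0$. On $(0,\infty)$, we have $U=0$ and $p''=2\nsc(p)$. Comparison with the Sommerfeld solution gives $p\le225\pi^2x^{-4}$ there (see also~\cite[Proposition 2.4]{GLM}). By Theorem~\ref{th:TF}, $q(1)\lesssim1$. Lemmas~\ref{lem:P} and~\ref{lem:outside}, with $R=1$ and $b=0$, then yield
\[
q\le P\lesssim x^{-2}\quad\text{on }[1,\infty),\qquad\int_2^\infty n_0\lesssim1 .
\]
For $d\ge2$, we deduce that $\int_d^\infty n\le P(d/2)/d\lesssim d^{-3}$. For $d\le2$, we add~\eqref{eq:mainrho} on $[d,d+2]$, and get $\int_d^\infty n\lesssim d^{-5}$. The same holds on the left of the slab, which proves~\eqref{eq:box}.

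\medskip

Let $J:=[x_--2,x_++2]$ and $N:=\rank G_*$. There are universal constants $C_1$ and $M$ such that
\[
\int_{J^c}n_0\le C_1,\qquad q\le M\ \text{ on }J^c,\qquad q+M\ge1\ \text{ on }\R .
\]
The compression of $\1_{J^c}$ to the range of $G_*$ has trace at most $C_1$. So this range contains a subspace of dimension at least $N-2C_1$ on which $\|\1_{J^c}u\|\le\|\1_Ju\|$. On this subspace, the form of $L-M\1_J+M\1_{J^c}$ is negative definite. By Dirichlet--Neumann bracketing,
\[
N_D\le N\le N_N+2C_1 .
\]
Here $N_D$ counts the negative Dirichlet eigenvalues of $-\partial_x^2-q$ on $J$, and $N_N$ counts the negative Neumann eigenvalues of $-\partial_x^2-q-M$ on $J$.

By Sturm's theory, these two numbers are, up to $O(1)$, the numbers of zeros in $J$ of a nontrivial real solution of $\psi''+(q+M-M')\psi=0$, with $M'=M$ and $M'=0$ respectively. Set $\kappa:=\sqrt{q+M}\simeq\ell^{-2}$. The Pr\"ufer angle, defined by $\tan\vartheta=\kappa\psi/\psi'$, solves
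\[
\vartheta'=\kappa-\frac{M'}\kappa\sin^2\vartheta+\frac{\kappa'}{2\kappa}\sin2\vartheta ,
\]
and the number of zeros is $\frac1\pi\int_J\vartheta'+O(1)$. The second term has integral $O(|J|)$. We write the third one as
\[
\frac{\kappa'}{2\kappa}\sin2\vartheta=\frac{\kappa'}{2\kappa^2}(\kappa-\vartheta')\sin2\vartheta-\frac{\kappa'}{4\kappa^2}(\cos2\vartheta)' .
\]
By Lemma~\ref{lem:gradient},
\[
|\kappa'/\kappa^2|\lesssim\ell,\qquad|\kappa-\vartheta'|\lesssim\ell^{-1},\qquad|(\kappa'/\kappa^2)'|\lesssim1+\ell^6|q''| .
\]
Summing~\eqref{eq:localmass} over cells gives $\int_J\ell^6|q''|\lesssim|J|$. After an integration by parts, the third term also has integral $O(|J|)$. We have shown that $N=\frac1\pi\int_J\kappa+O(|J|)$.

Finally, Theorem~\ref{th:TF} gives
\[
|\kappa-\sqrt p|\le\frac{|q-p|+M}{1+\sqrt p}\lesssim1,
\]
and $\int_{J^c}\sqrt p\lesssim1$. This proves~\eqref{eq:count}. \qed

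\section{Dipolar moments: Proof of Theorem~\ref{th:dipole}}\label{sec:dipole}

Point (1) is contained in~\eqref{eq:PU}. The other two points use the following stability estimate.

\begin{lemma}\label{lem:stability}
Let $q_1,q_2$ be bounded solutions of~\eqref{eq:system} for $\nu_1,\nu_2$, such that the negative parts of $L_i:=-\partial_x^2-q_i$ are trace class. Then
\[
\|q_1'-q_2'\|_2^2\le\|q_1-q_2\|_\infty\|\nu_1-\nu_2\|_1 .
\]
If $\nu_1=\nu_2\ne0$, then $q_1=q_2$.
\end{lemma}

\begin{proof}
Let $w:=q_1-q_2$ and $B_i:=(L_i)_-$. Since $L_2=L_1+w\ge-B_2$,
\[
-\Tr(B_1^2)+\int w\rho_{B_1}=\Tr(L_2B_1)\ge-\Tr(B_2B_1).
\]
Adding the same inequality with the indices exchanged gives $\int w(\rho_{B_1}-\rho_{B_2})\ge\Tr((B_1-B_2)^2)\ge0$. Hence
\[
\int|w'|^2=-\int ww''\le\int w(\nu_1-\nu_2).
\]
If $\nu_1=\nu_2$, then $w$ is constant. This constant is zero, because $\Tr B_1=\Tr B_2>0$.
\end{proof}

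\subsection{An explicit slab}

Let $\epsilon:=1/300$ and $\tau:=\tanh(\epsilon x)$. We set
\[
q:=\frac{\epsilon^2}4(1-\tau)(2+3\tau),\qquad E:=\frac{\epsilon^2}{16},\qquad\phi^2:=\frac{\epsilon}{\sqrt2\,\pi}\,\frac{\re^{\epsilon x/2}}{\cosh(\epsilon x)},
\]
with $\phi>0$, so that $\int\phi^2=1$. The spectrum of $L$ is found with the classical commutation method (see for instance~\cite{BLo}). Let $\sigma:=-\phi'/\phi=\epsilon(2\tau-1)/4$ and $A:=\partial_x+\sigma$. One checks that
\[
L+E=A^*A,\qquad AA^*=-\partial_x^2+\frac{\epsilon^2}{16}(9-4\tau-4\tau^2)\ge E .
\]
The kernel of $A$ is spanned by $\phi$, and $A^*A$ and $AA^*$ have the same nonzero spectrum. So $L_-=E|\phi\rangle\langle\phi|$ and $n=E\phi^2$.

Using $1/\cosh(\epsilon x)\le2\re^{\epsilon x/2}$, we find
\[
q''=\frac{\epsilon^4}{4}\,\frac{18\tau^2-2\tau-6}{\cosh^2(\epsilon x)}\le7\epsilon^4\frac{\re^{\epsilon x/2}}{\cosh(\epsilon x)}<\frac{\epsilon^3}{8\sqrt2\,\pi}\,\frac{\re^{\epsilon x/2}}{\cosh(\epsilon x)}=2n .
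\]
Therefore $\mu:=(2n-q'')/(8\pi)$ is positive, smooth and exponentially decaying, and $q$ solves~\eqref{eq:system} for this $\mu$. By Lemma~\ref{lem:stability}, $V_*=q/2$. We conclude that $W_+=0$ and $W_-=\epsilon^2/4$, which proves (2).

\subsection{Compactly supported slabs}

Let $\mu$ and $q$ be as above, let $q_m$ be the solution associated with $\mu\1_{[-m,m]}$, and let $w_m:=q_m-q$. By~\eqref{eq:crude} and Lemma~\ref{lem:lower}, the $w_m$ are uniformly bounded. So $\|w_m'\|_2\to0$ by Lemma~\ref{lem:stability}. Lemma~\ref{lem:P} applies on both sides with $R=1$ and a constant $b$ independent of $m$. Hence there is $C'$ such that, for all $m\ge1$ and $x\ge1$,
\[
|w_m(+\infty)-w_m(-\infty)|\le C'x^{-2}+\sqrt{2x}\,\|w_m'\|_2 .
\]
We let $m\to\infty$, and then $x\to\infty$. The dipolar moment of the truncated slab converges to $-\epsilon^2/4$, so it is nonzero for large $m$. This proves (3). \qed

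\begin{thebibliography}{99}

\bibitem{BBL} R. Benguria, H. Brezis and E. H. Lieb, \emph{The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules}, Commun. Math. Phys. 79 (1981), 167--180.

\bibitem{BL} R. Benguria and E. H. Lieb, \emph{The most negative ion in the Thomas--Fermi--von Weizs\"acker theory of atoms and molecules}, J. Phys. B 18 (1985), 1045--1059.

\bibitem{BLo} R. Benguria and M. Loss, \emph{A simple proof of a theorem of Laptev and Weidl}, Math. Res. Lett. 7 (2000), 195--203.

\bibitem{BLMM} B. Bensiali, S. Lahbabi, A. Maichine and O. Mirinioui, \emph{On Density Functional Theory models for one-dimensional homogeneous materials}, arXiv:2312.17036.

\bibitem{Bre} H. Bremmer, \emph{The W.K.B. approximation as the first term of a geometric-optical series}, Comm. Pure Appl. Math. 4 (1951), 105--115.

\bibitem{CGP} \'E. Canc\`es, D. Gontier and S. Perrin-Roussel, \emph{Kohn--Sham models for encapsulated two-dimensional materials}, arXiv:2606.11785.

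\bibitem{CL} E. C\'ardenas and L. Lafleche, \emph{Commutator estimates and quantitative local Weyl's law for Schr\"odinger operators with non-smooth potentials}, arXiv:2501.01381.

\bibitem{CW} L. Chen and Y. Wu, \emph{A complete resolution of the ionization conjecture in molecular Thomas--Fermi--Dirac--von Weizs\"acker theory}, arXiv:2610.09997.

\bibitem{Cou} C. A. Coulson, \emph{On the calculation of the energy in unsaturated hydrocarbon molecules}, Proc. Cambridge Philos. Soc. 36 (1940), 201--203.

\bibitem{GCLM} C. J. Garc\'ia-Cervera, S. Lahbabi and A. Maichine, \emph{Electronic structure models with 2D symmetries in the presence of magnetic fields}, arXiv:2509.09049.

\bibitem{GLM} D. Gontier, S. Lahbabi and A. Maichine, \emph{Density Functional Theory for two-dimensional homogeneous materials}, Commun. Math. Phys. 388 (2021), 1475--1505; arXiv:2102.12987.

\bibitem{GLM2} D. Gontier, S. Lahbabi and A. Maichine, \emph{Density Functional Theory for two-dimensional homogeneous materials with magnetic fields}, arXiv:2212.00448.

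\bibitem{Kir} D. A. Kirzhnits, \emph{Quantum corrections to the Thomas--Fermi equation}, Sov. Phys. JETP 5 (1957), 64--71.

\bibitem{LT} E. H. Lieb and W. E. Thirring, \emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, in Studies in Mathematical Physics, Princeton University Press, 1976, 269--303.

\bibitem{Mik} S. Mikkelsen, \emph{Sharp semiclassical spectral asymptotics for Schr\"odinger operators with non-smooth potentials}, arXiv:2309.12015.

\bibitem{NO} F. Q. Nazar and C. Ortner, \emph{Locality of the Thomas--Fermi--von Weizs\"acker equations}, Arch. Ration. Mech. Anal. 224 (2017), 817--870.

\bibitem{OAI} OpenAI, \emph{Uniform excess charge for Coulomb molecules and the outer radius of neutral atoms}, preprint (2026), github.com/openai/math.

\bibitem{Sol90} J. P. Solovej, \emph{Universality in the Thomas--Fermi--von Weizs\"acker model of atoms and molecules}, Commun. Math. Phys. 129 (1990), 561--598.

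\bibitem{Sol91} J. P. Solovej, \emph{Proof of the ionization conjecture in a reduced Hartree-Fock model}, Invent. Math. 104 (1991), 291--311.

\bibitem{Sol03} J. P. Solovej, \emph{The ionization conjecture in Hartree-Fock theory}, Ann. of Math. 158 (2003), 509--576.

\bibitem{Sze} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Tes} G. Teschl, \emph{Mathematical Methods in Quantum Mechanics}, 2nd ed., American Mathematical Society, 2014.

\bibitem{Wu} S. Wu, \emph{Uniform ionization bounds in molecular Thomas--Fermi--Dirac--von Weizs\"acker theory}, arXiv:2611.30418.

\end{thebibliography}

\end{document}
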